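\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
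\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\wB}{\widetilde{B}}

\begin{document}

\title{Derived rigidity of category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all quasi-hereditary algebras with a simple preserving duality which are derived equivalent to a block of the BGG category $\cO$, for an arbitrary reductive Lie algebra. With one exception, such an algebra is itself Morita equivalent to a block of $\cO$, obtained by conjugating the stabiliser of the weight. The exception is caused by regular blocks of types $B_2$ and $G_2$. Their derived equivalence classes contain further algebras, all of which we construct. The main step is a converse to Soergel's Struktursatz.
\end{abstract}

\maketitle

\noindent\textbf{MSC 2020:} 17B10, 16E35, 16G10, 20F55

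\noindent\textbf{Keywords:} category $\cO$, derived equivalence, quasi-hereditary algebra, highest weight cover, moment graph

\section{Introduction and main results}

Let $\cO$ be the category of Bernstein, Gelfand and Gelfand attached to a complex reductive Lie algebra, see \cite{Hu}. By \cite[Theorem~11]{So}, a block of $\cO$ is determined by its integral Weyl group $(W,S)$ and the subset $J\subset S$ which generates the stabiliser $W_J$ of its dominant weight. We write $A(W,J)$ for the basic algebra of the block. It is quasi-hereditary and has a simple preserving duality.

Inequivalent blocks can have equivalent derived categories. For $\mathfrak{sl}(n)$, examples go back to Chuang and Rouquier \cite{CR} and, in the parabolic setting, to Khovanov \cite{Kh}. Coulembier and Mazorchuk \cite{CM} built many more from shuffling functors. Using the centre as an invariant, they also decided when two blocks of type $A$ admit a derived equivalence compatible with the Koszul grading. Morita equivalences between blocks were later classified in all types by Coulembier \cite{Co}.

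These results compare one block with another. We ask which highest weight categories with duality, of whatever origin, have the derived category of a block. Call an irreducible factor of $W$ {\em exceptional} if it has type $B_2$ or $G_2$ and contains no element of $J$.

\begin{mainthm}\label{thmA}
Assume that $W$ has no exceptional factor, and let $B$ be any quasi-hereditary $\mC$-algebra with a simple preserving duality. Then $B$ is derived equivalent to $A(W,J)$ if and only if $B$ is Morita equivalent to $A(W,K)$, for some $K\subset S$ such that $W_K$ is conjugate to $W_J$.
\end{mainthm}

For instance, the principal block for $\mathfrak{sl}(n)$ is the only highest weight category with duality in its derived equivalence class. No grading on $B$ is assumed. That $B$ is Koszul, and that its decomposition numbers are given by Kazhdan--Lusztig polynomials, are parts of the conclusion. The theorem applies to all cellular algebras $B$, since finiteness of the global dimension is a derived invariant and cellular algebras of finite global dimension are quasi-hereditary \cite{KX}.

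The assumption on $W$ cannot be dropped. Call a total order on a dihedral group {\em layered} if its maximal runs of elements of equal sign have lengths $1,2,2,\dots,2,1$. In Subsection~\ref{ssdih} we attach an explicit algebra $A(\le)$ to each layered order.

\begin{mainthm}\label{thmB}
Let $W$ have type $B_2$ or $G_2$. Up to Morita equivalence, the quasi-hereditary algebras with a simple preserving duality which are derived equivalent to $A(W,\varnothing)$ are the algebras $A(\le)$, where $\le$ is a layered order on $W$. They all have the decomposition matrix of $A(W,\varnothing)$. In each of the two types, at least one of them is not Morita equivalent to any block of any category $\cO$.
\end{mainthm}

Together, these two phenomena account for the general case.

\begin{mainthm}\label{thmC}
Write $W=W_0\times W_1\times\dots\times W_k$, where $W_1,\dots,W_k$ are the exceptional factors. Up to Morita equivalence, the quasi-hereditary algebras with a simple preserving duality which are derived equivalent to $A(W,J)$ are the finitely many algebras
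\begin{equation}\label{eqlist}
A(W_0,K)\otimes A(\le_1)\otimes\dots\otimes A(\le_k),
\end{equation}
where $W_K$ is conjugate to $W_J$ and $\le_i$ is a layered order on $W_i$.
\end{mainthm}

Taking $B$ to be a second block removes from \cite[Theorem~B]{CM} both the grading and the restriction to type $A$, see Corollary~\ref{corblocks}.

The proof passes through the structure algebra $Z$ of the moment graph on $W/W_J$, a completed equivariant cohomology ring of a partial flag variety. Soergel's Struktursatz realises a deformation of $A(W,J)$ as a highest weight cover of $Z$. We show that $B$ also deforms to a cover of $Z$, in the sense of Definition~\ref{defcover}, and then find all covers. Call a total order on $W/W_J$ {\em admissible} if it is layered on every free orbit of every parabolic subgroup of rank two.

\begin{mainthm}\label{thmD}
A total order on $W/W_J$ is compatible with some cover of $Z$ if and only if it is admissible. The cover is then unique up to Morita equivalence, and its fibre is Morita equivalent to one of the algebras \eqref{eqlist}.
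\end{mainthm}

Several ingredients have antecedents. Measuring a complex by its morphisms to its dual is an idea used by Mazorchuk and Ovsienko \cite{MO} and by Fang, Hu and Koenig \cite{FHK}. The latter restrict derived equivalences to projective-injective modules when both algebras are known to have enough of them; for our $B$ this has to be proved. Highest weight covers and their uniqueness come from Rouquier \cite{Ro1}, whose hypothesis of $1$-faithfulness fails for $\cO$. Our replacement for it extends to arbitrary covers Fiebig's description of modules with Verma flag \cite{Fi3}. Triangular bases of $Z$ are a standard tool, see \cite{GZ}. We claim no novelty for the ``if'' part of Theorem~\ref{thmA}. It follows the method of \cite{CM}, and has a counterpart for $\cD$-modules due to Yahiro \cite{Ya}.

We do not treat blocks which are both singular and parabolic, and we do not determine the group of derived auto-equivalences of a block. We also do not know whether quasi-heredity of $B$ follows from the other assumptions.

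Section~\ref{secprel} fixes notation. In Section~\ref{secserre} we follow the antidominant projective module through a derived equivalence. Section~\ref{seccover} deforms $B$ to a cover and shows that a cover is determined by its order, which has to be admissible. Admissible orders are classified in Section~\ref{secorders}. Section~\ref{secconstr} supplies the required derived equivalences, and Section~\ref{secclass} assembles the proofs of the four theorems.

\section{Preliminaries}\label{secprel}

All algebras and functors are $\mC$-linear. Derived categories are bounded derived categories of finitely generated left modules.

\subsection{Dualities}
For a quasi-hereditary algebra, the standard module with label $x$ has composition factors with labels $\le x$. A {\em simple preserving duality} of a finite dimensional algebra $B$ is a contravariant auto-equivalence $\dd$ of $B$-mod with $\dd L\cong L$ for all simple $L$. It need not be involutive.

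If $B$ has finite global dimension, the derived Nakayama functor $\mS$ is a Serre functor on $\cD^b(B)$, so $\Hom(M,\mS N)\cong\Hom(N,M)^\ast$. By uniqueness of Serre functors, $\mS$ commutes with derived equivalences and $\dd\mS\cong\mS^{-1}\dd$.

\subsection{Blocks of category $\cO$}\label{ssO}
We use the following facts from \cite{Hu,So}. The simple modules of $A(W,J)$ are labelled by $X:=W/W_J$, and the highest weight order is the reverse Bruhat order. Let $L$ be the antidominant simple module and $P$ its projective cover. Every Verma module has socle $L$, so every simple submodule of a projective module is isomorphic to $L$. The module $P$ is the injective hull of $L$, so $\mS P\cong P$.

Let $\tC$ be the coinvariant algebra of $W$. Then $\End(P)$ is the local self-injective algebra $\tC^J$ of $W_J$-invariants. The functor $\Hom(P,-)$ identifies the category of projective modules with a full subcategory $\cS_J$ of $\tC^J$-mod. Translation functors correspond to restriction $\Res_J:\cS_\varnothing\to\cS_J$ and induction $\Ind_J:\cS_J\to\cS_\varnothing$.

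\subsection{The moment graph}\label{ssgraph}
Let $\Phi$ be a root system for $W$, spanning a Euclidean space $V$, chosen without components of type $C_n$ for $n\ge3$. Let $\Phi_J$ be the subsystem corresponding to $J$. Denote by $R$ the completion of $\tS:=\mathrm{Sym}(V\otimes\mC)$ at the origin, by $\fm$ its maximal ideal and by $\mK$ its fraction field.

We identify $X$ with the orbit of a vector $\lambda\in V$ with stabiliser $W_J$. If $s_\alpha x\ne x$, we join $x$ and $s_\alpha x$ by an edge with {\em label} $\alpha$. Labels matter only up to a scalar, and those at a given vertex are pairwise non-proportional. Set
\[
Z:=\{z:X\to R\;|\;z(x)\equiv z(s_\alpha x)\bmod\alpha\ \text{ for all }x\in X,\ \alpha\in\Phi\}.
\]
For $U\subset X$, let $Z|_U$ be the image of $Z$ in $R^U$, and put $R_x:=Z|_{\{x\}}$.

Deformed category $\cO$ provides an $R$-algebra $\wA(W,J)$, free of finite rank, which reduces to $A(W,J)$ modulo $\fm$. The lift of $P$ has endomorphism algebra $Z$, and the functor it represents takes the deformed Verma module with label $x$ to $R_x$. See \cite[Section~3]{So}, \cite[Theorem~3.6]{Fi1} and \cite{Fi2}.

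Fix a total order on $X$. The {\em leading term} of a non-zero function is its value at the least vertex of its support. Let $\pi_x^U$ be the product of the labels of the edges from $x$ to smaller vertices of $U$, and $\pi_x:=\pi^X_x$. If an element of $Z|_U$ has its leading term at $x$, that term is divisible by $\pi^U_x$. Hence any family $(f_x)_{x\in U}$ in $Z|_U$, in which $f_x$ has leading term $\pi^U_x$ at $x$ up to a unit, is an $R$-basis. We call such a basis {\em triangular}.

\subsection{Faces and orders}
A {\em flat} is the intersection $\Psi$ of $\Phi$ with a subspace of $V$. A {\em face} is an orbit $F\subset X$ of the corresponding parabolic subgroup $W_\Psi$. Its rank and type are those of $\Psi$. Orthogonal projection to the span of $\Psi$ identifies the full subgraph on $F$ with a moment graph for $W_\Psi$.

Let $F$ have rank two and $|W_\Psi|=2m$. Then $F$ is a point, a complete graph on $m$ vertices, or a free orbit. A free face is a complete bipartite graph, and we call its two parts the {\em colours}. As in the introduction, a total order on it is {\em layered} if the maximal runs of one colour have lengths $1,2,\dots,2,1$. These runs are the {\em levels} $0,1,\dots,m$. A total order on $X$ is {\em admissible} if it is layered on all free faces of rank two.

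Given a total order, put $o(x,\alpha)=1$ if $s_\alpha x<x$ and $o(x,\alpha)=-1$ if $s_\alpha x>x$. The order is {\em linear} on a face $F$, of any rank, if the span of $\Psi$ contains a regular vector $\xi$ and receives a $W_\Psi$-equivariant injection $x\mapsto\eta_x$ from $F$, such that
\begin{equation}\label{eqlin}
o(x,\alpha)=\sgn\langle\alpha,\xi\rangle\;\sgn\langle\alpha,\eta_x\rangle
\end{equation}
for all edges of $F$. Equivalently, adjacent vertices are ordered according to the function $\langle\xi,\eta_x\rangle$. On such a face we have
\begin{equation}\label{eqpar}
o(s_\gamma x,\alpha)=o(x,\alpha)\qquad\text{for orthogonal }\alpha,\gamma\in\Psi.
\end{equation}

\section{Dualities and the Serre functor}\label{secserre}

In this section $A=A(W,J)$.

\begin{theorem}\label{thmserre}
Let $B$ be quasi-hereditary with a simple preserving duality, and let $\Xi:\cD^b(A)\to\cD^b(B)$ be a triangulated equivalence. After a shift of $\Xi$, the object $Q=\Xi(P)$ is an indecomposable projective module. Its top is the only simple module which occurs in the socle of a standard module or in the top of a costandard module.
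\end{theorem}

We prepare the proof with two lemmata. For a non-zero complex $M$, let $t(M)$ be the largest degree in which it has cohomology, and let $t(0)=-\infty$. Note that $t(\mS M)\le t(M)$.

\begin{lemma}\label{lemtop}
For non-zero $M\in\cD^b(B)$, we have $\Hom(M,(\dd M)[-2t(M)])\ne0$.
\end{lemma}

\begin{proof}
Put $t=t(M)$ and $H=H^t(M)$. The lowest cohomology of $(\dd M)[-2t]$ is $\dd H$, in degree $t$. So the space in question is $\Hom(H,\dd H)$. It is non-zero because a simple quotient of $H$ embeds in $\dd H$.
\end{proof}

\begin{lemma}\label{lemA}
Let $M,N\in\cD^b(A)$.
\begin{enumerate}[$($i$)$]
\item If $\Hom(P,N[i])=0$ for all $i$, then $\Hom(M,\mS^kN)=0$ for $k\gg0$.
\item If $M$ is indecomposable, $\mS M\cong M$ and $\Hom(M,M[i])=0$ for $i\neq0$, then $M$ is a shift of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a simple module $L'\not\cong L$ we have $H^0(\mS L')\cong\Hom(L',A)^\ast=0$. Hence $t(\mS N)\le t(N)-1$ for $N$ as in (i). Since $\mS P\cong P$, the object $\mS N$ satisfies the same hypothesis. Thus $t(\mS^kN)$ tends to $-\infty$, and (i) follows as $M$ is perfect.

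In (ii), we get $\Hom(M,L'[j])\cong\Hom(M,\mS^kL'[j])=0$ for all $j$ and all simple $L'\not\cong L$, by taking $k$ large. So the minimal complex of projectives representing $M$ consists of sums of copies of $P$. Suppose that its extreme terms lie in degrees $a<b$. An isomorphism between summands of these two terms defines a morphism $M\to M[b-a]$. It is not null-homotopic, as the differentials are radical. This contradiction gives $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmserre}]
The object $\dd Q$ has the properties in Lemma~\ref{lemA}(ii), so $\dd Q\cong Q[k]$ for some $k$. As $Q$ has no self-extensions in non-zero degrees, Lemma~\ref{lemtop} gives $k=2t(Q)$. The lowest cohomology of $\dd Q$ lies in degree $-t(Q)$, so that of $Q$ lies in degree $t(Q)$. After a shift, $Q$ is therefore a module.

Let $p$ be the projective dimension of $Q$. Then $\mS Q$ is a complex of injectives with radical differentials, starting in degree $-p$. It therefore has cohomology in that degree. Since $\mS Q\cong Q$, we find $p=0$.

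Now let $L'$ be a simple submodule of a standard module. Let $T$ be the characteristic tilting module and $E=\End(T)$, so that $\Hom(L',T)\neq0$. The functor $R\Hom(T,-)$ is a derived equivalence \cite{Rin}. It takes $L'$ to a complex with cohomology in degrees $\ge0$. By Serre duality, it takes $\mS L'$ to one with cohomology in degrees $\le0$. Hence
\begin{equation}\label{eqringel}
\Hom(\mS L',L')\cong\Hom_E\big(\Hom(L',T)^\ast,\Hom(T,L')\big).
\end{equation}
The duality fixes each indecomposable summand of $T$. So it induces an anti-automorphism of $E$ fixing the corresponding idempotents, under which $\Hom(L',T)$ corresponds to $\Hom(T,L')$. The top of $\Hom(L',T)^\ast$ is thus isomorphic to the socle of $\Hom(T,L')$. Hence \eqref{eqringel} is non-zero, and $t(\mS L')=0$.

If $t(\mS^kL')=0$, then Lemma~\ref{lemtop} gives
\[
0\ne\Hom(\mS^kL',\dd\mS^kL')\cong\Hom(\mS^kL',\mS^{-k}L')\cong\Hom(\mS^{2k}L',L'),
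\]
so $t(\mS^{2k}L')=0$. Consequently $\Hom(B,\mS^kL')\ne0$ whenever $k$ is a power of $2$. By Lemma~\ref{lemA}(i), this forces $\Hom(Q,L')\ne0$. The claim on costandard modules follows by applying $\dd$.
\end{proof}

\section{Covers of the structure algebra}\label{seccover}

\subsection{Covers}

\begin{definition}\label{defcover}
A cover of $Z$ is an $R$-algebra $\wB$, free of finite rank, with an idempotent $e$ and an isomorphism of $R$-algebras $e\wB e\cong Z$, such that:
\begin{enumerate}[$($a$)$]
\item the fibre $B=\wB/\fm\wB$ is quasi-hereditary, for a given order, and has $|X|$ simple modules;
\item $e$ annihilates no simple submodule of a standard $B$-module and no simple quotient of a costandard $B$-module.
\end{enumerate}
\end{definition}

The algebra $\wA(W,J)$ is a cover, and so is the opposite of any cover.

Let $\wB$ be a cover and $\varepsilon\in\wB$ a primitive idempotent which generates a heredity ideal of $B$. Then $\varepsilon\wB\varepsilon=R$. The multiplication map $\wB\varepsilon\otimes_R\varepsilon\wB\to\wB$ is injective modulo $\fm$, hence split injective over $R$. By induction, $\wB$ is split quasi-hereditary over $R$, see \cite[Section~4.1]{Ro1}. Its standard and costandard modules $\Delta_x$, $\nabla_x$ are $R$-free lifts of those of $B$. We have $\Hom(\Delta_x,\nabla_x)\cong R$, and all other groups $\Ext^i(\Delta_x,\nabla_y)$ vanish. We write $P_x$ for the projective cover of $\Delta_x$ and $\cF(\Delta)$ for the category of modules with a standard filtration.

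The quasi-hereditary algebra $\mK\otimes\wB$ has $|X|$ simple modules, as does $\mK\otimes Z=\mK^X$. So $e$ gives a Morita equivalence between the two. In particular $\mK\otimes\wB$ is semisimple, with simple modules $\mK\otimes\Delta_x\cong\mK\otimes\nabla_x$. We can therefore identify the set of labels with $X$ in such a way that $e\Delta_x\cong R_x\cong e\nabla_x$. A total order on $X$ is {\em compatible} with $\wB$ if it refines the order of $\wB$.

\begin{theorem}\label{thmcover}
\hspace{1mm}
\begin{enumerate}[$($i$)$]
\item Every basic quasi-hereditary algebra with a simple preserving duality which is derived equivalent to $A(W,J)$ is the fibre of a cover.
\item Two covers compatible with the same total order are Morita equivalent over $R$, by an equivalence which preserves labels.
\item A total order compatible with a cover is admissible.
\end{enumerate}
\end{theorem}

Applying (ii) to $\wB$ and $\wB^{\opp}$ gives the following.

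\begin{corollary}\label{cordual}
The fibre of every cover has a simple preserving duality.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thmcover}(i)]
In the notation of Theorem~\ref{thmserre}, the tilting complex $\Xi^{-1}(B)$ has $P$ as a summand. By \cite[Proposition~3.1 and Theorem~3.3]{Ri}, it lifts to a tilting complex over $\wA(W,J)$, whose opposite endomorphism algebra $\wB$ is $R$-free and reduces to $B$. Lift the idempotent of $P$ to $e\in\wB$. The corresponding summand is the projective lift of $P$, so $e\wB e\cong Z$. The number of simple modules is a derived invariant, and condition (b) is Theorem~\ref{thmserre}.
\end{proof}

For the other two parts, we fix a cover $\wB$ and a compatible total order.

\subsection{A cover is determined by its order}
Call a $\wB$-module {\em negligible} if $e$ annihilates it. For a prime ideal $\fp$ of $R$, let $k(\fp)$ be its residue field and $H^i_\fp(N)$ the local cohomology of $N_\fp$ at the maximal ideal of $R_\fp$.

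\begin{lemma}\label{lemloc}
For $N\in\cF(\Delta)$, neither $N\otimes k(\fp)$ nor any $H^i_\fp(N)$ has a non-zero negligible submodule.
\end{lemma}

\begin{proof}
An isomorphism $e\Delta_x\cong R$ gives a map $\Delta_x\to\Hom_R(e\wB,R)$. Modulo $\fm$ its kernel is negligible, hence zero by (b). So the map splits over $R$ and stays injective over $k(\fp)$, where the target has no non-zero negligible submodule. This proves the first claim.

Since $N$ is free and $R$ is regular, $H^i_\fp(N)$ vanishes unless $i$ is the height of $\fp$. In that case its $R_\fp$-socle is essential and isomorphic to $N\otimes k(\fp)$.
\end{proof}

Let $E$ be a finitely generated $Z$-module without $R$-torsion. Then $\mK\otimes E$ is a direct sum of components indexed by $X$. Let $E_{\ge x}$ and $E_{>x}$ be the submodules of elements supported on the indicated vertices, and put $E_{[x]}=E_{\ge x}/E_{>x}$. Denote by $\cF(Z,\le)$ the category of those $E$ for which every $E_{[x]}$ is $R$-free.

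If $\fp$ has height one, then each vertex lies on at most one edge whose label is in $\fp$. We call these {\em $\fp$-edges}. The algebra $Z_\fp$ is defined by the congruences along the $\fp$-edges alone.

\begin{proposition}\label{propflag}
The functor $N\mapsto eN$ is an equivalence $\cF(\Delta)\to\cF(Z,\le)$. A complex $0\to N'\to N\to N''\to0$ in $\cF(\Delta)$ is exact if and only if it becomes exact under $N\mapsto(eN)_{[x]}$, for every $x$.
\end{proposition}

\begin{proof}
Arranging a standard filtration of $N$ so that larger labels come first shows that $eN\in\cF(Z,\le)$. Let $G=\Hom_Z(e\wB,-)$ be the right adjoint functor, so that $eG(E)\cong E$. If $E$ is $R$-free, then $G(E)$ is the kernel of a map between free $R$-modules. Hence it is torsion free, and $H^1_\fp(G(E))=0$ if $\fp$ has height at least two.

For $N\in\cF(\Delta)$, the unit $N\to G(eN)$ is an isomorphism over $\mK$. So it is injective, and its cokernel $D$ is negligible and torsion. If $\fp$ is minimal in the support of $D$, then $D_\fp$ embeds in $H^1_\fp(N)$, contrary to Lemma~\ref{lemloc}. Thus $D=0$ and the functor is fully faithful.

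Next we show that $G(E)\in\cF(\Delta)$ for $E\in\cF(Z,\le)$, by induction on the rank of $E$. Let $x$ be the least vertex in the support of $E$, and $N=G(E_{>x})\in\cF(\Delta)$. From $0\to E_{>x}\to E\to R_x^{\oplus r}\to0$ we get an exact sequence
\[
0\to N\to G(E)\to\Delta_x^{\oplus r}\to D\to0,
\]
with $D$ negligible and torsion. We have to show $D=0$. Suppose that $\fp$ is minimal in its support.

If $\fp$ has height at least two, the long exact sequences of local cohomology embed $D_\fp$ in $H^2_\fp(N)$. This contradicts Lemma~\ref{lemloc}. So $\fp$ has height one.

If no $\fp$-edge joins $x$ to a larger vertex, then an idempotent of $Z_\fp$ separates $x$ from all larger vertices. The sequence for $E$ then splits at $\fp$, giving $D_\fp=0$.

Otherwise, an idempotent of $Z_\fp$ separates $x$ from all smaller vertices. A simple submodule $L'$ of $\Delta_x\otimes k(\fp)$ has some label $y\le x$. By Lemma~\ref{lemloc}, $eL'$ is a non-zero subquotient of both $R_x\otimes k(\fp)$ and $R_y\otimes k(\fp)$. Thus $y=x$, and $\Delta_x\otimes k(\fp)$ is simple and not negligible. Again $D_\fp=0$. This contradiction proves essential surjectivity.

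Finally, $\Hom(N,\nabla_x)$ is naturally dual to $(eN)_{[x]}$, and $\Hom(-,\nabla_x)$ is exact on $\cF(\Delta)$. Conversely, $N$ has a functorial filtration with subquotients $\Delta_x\otimes_R(eN)_{[x]}$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcover}(ii)]
By Proposition~\ref{propflag}, the exact category $\cF(\Delta)$ and its objects $\Delta_x$ depend only on the total order. The projective objects of this exact category are the projective $\wB$-modules.
\end{proof}

\subsection{Restrictions on the order}
So far we have only used the half of condition (b) concerning standard modules. The other half enters in (ii) below.

\begin{lemma}\label{lemdiv}
\hspace{1mm}
\begin{enumerate}[$($i$)$]
\item The algebra $Z$ has a triangular basis $(f_x)$.
\item If $y<x$ are joined by an edge with label $\alpha$, then $\pi_y$ divides $\pi_x/\alpha$ in $R/(\alpha)$.
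\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z=e(\wB e)\in\cF(Z,\le)$. So evaluation at $x$ identifies $Z_{[x]}$ with a principal ideal of $R$. By the description of $Z_\fp$, this ideal agrees with $\pi_xR$ at each prime of height one. It is therefore $\pi_xR$, which proves (i).

Identify $e\nabla_x$ with $R$, and let $g:\wB e\to\nabla_x$ send $e$ to $1$. Then $eg:Z\to R$ is evaluation at $x$. The cokernel of $g$ is negligible, so $g$ is surjective by (b). Since $g$ generates $\Hom(\wB e,\nabla_x)$, it induces a generator $\iota$ of $\Hom(\Delta_x,\nabla_x)$ on the subquotient $\Delta_x$ of $\wB e$. By (i), the image of $e\iota$ is $\pi_xR$.

Consider the object
\[
E=\{(a,b)\in R_y\oplus R_x\;|\;a\equiv b\bmod\alpha\}
\]
of $\cF(Z,\le)$. The module $G(E)$ has submodule $\Delta_x$ with quotient $\Delta_y$, so $\iota$ extends to a map $h:G(E)\to\nabla_x$. After multiplying by a unit, $eh$ takes $(0,\alpha)$ to $\pi_x$. Being $Z$-linear, it takes $(1,1)$ to $\pi_x/\alpha$.

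Choose a surjection $P_y\oplus P_x\to G(E)$, and lift its composition with $h$ through $g$. The lift takes a preimage of $(1,1)$ in $e(P_y\oplus P_x)$ to an element $f\in Z$ with $f(x)=\pi_x/\alpha$. As $e(P_y\oplus P_x)$ is supported on vertices $\ge y$, so is $f$. Hence $\pi_y$ divides $f(y)$, which is congruent to $f(x)$ modulo $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcover}(iii)]
Let $F$ be a free face for a flat $\Psi$ of rank two, with $|F|=2m$. For $x\in F$, let $i(x)$ be the number of smaller neighbours of $x$ in $F$. Suppose that $i(x)>0$. Let $y$ be the largest of these neighbours, and $\alpha$ the label of the edge. We claim that $i(x)=i(y)+1$.

In the factorial ring $R/(\alpha)$, the roots in $\Psi\setminus\{\pm\alpha\}$ become multiples of one prime $\ell$, and the roots outside $\Psi$ are prime to $\ell$. So $\ell$ has multiplicity $i(y)$ in $\pi_y$ and multiplicity $i(x)-1$ in $\pi_x/\alpha$. Lemma~\ref{lemdiv}(ii) gives $i(y)\le i(x)-1$. On the other hand, $f_y$ vanishes at the other $i(x)-1$ smaller neighbours of $x$ in $F$. So $\ell^{i(x)-1}$ divides the class of $f_y(x)$, which is that of $\pi_y$. This proves the claim.

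Let $r_0,\dots,r_n$ be the lengths of the successive runs of one colour in $F$. On run $k$, the function $i$ equals $r_{k-1}+r_{k-3}+\cdots$. By the claim it also equals $k$. Hence $r_0=1$ and $r_1=\dots=r_{n-1}=2$. On the last run we have $i=m$, so $n=m$ and $r_n=1$.
\end{proof}

\section{Admissible orders}\label{secorders}

This section is purely combinatorial. Its result is the following.

\begin{theorem}\label{thmorders}
Let $W$ be irreducible and not of type $B_2$ or $G_2$. Assume that $(W,W_J)$ is not of type $(B_n,B_{n-1})$ or $(B_n,A_{n-1})$. Then every admissible order is linear on $X$.
\end{theorem}

We fix an admissible order. We first show that it is linear on faces of rank two, and then glue.

\subsection{Faces of rank two}

\begin{lemma}\label{lemranktwo}
\hspace{1mm}
\begin{enumerate}[$($i$)$]
\item The order is linear on all faces of type $A_1\times A_1$ or $A_2$.
\item It is linear on a face of type $B_2$ with four vertices if \eqref{eqpar} holds there.
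\item It is linear on a free face of type $B_2$ if \eqref{eqlin} holds for long $\alpha$, for some $\xi$ and $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge, a triangle or a layered square, (i) is clear. On a free face of type $A_2$, the levels are determined by the least and the greatest vertex, which have opposite colours. Every such pair arises from a linear order, since the longest element of $W_\Psi$ is a reflection and all its reflections are conjugate.

In (ii), the vertices are the corners of a square, and \eqref{eqpar} forces the least and the greatest corner to be opposite. The eight such orders arise from the eight chambers for $\xi$.

In (iii), the long edges form two $4$-cycles. Each has one local minimum and, opposite to it, one local maximum. The two minima have different colours. Indeed, this holds for the Bruhat order, and all linear orders arise from it by left and right translation.

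We count the ways to assign levels. Level $0$ is the minimum of one of the two cycles. Level $4$ has the same colour, so it is the maximum of that cycle. The other cycle then has levels $1,2,2,3$, and the two remaining vertices go to levels $1$ and $3$. So there are at most four possibilities. Four of them are linear: each of $\xi$ and $\eta$ can be moved across one short mirror without crossing a long one, and the two moves reverse different non-empty sets of short edges.
\end{proof}

A layered order of type $B_2$ need not be linear. The next lemma shows that the non-linear ones do not survive in rank three. We use the long roots $\pm e_i\pm e_j$ and short roots $\pm e_i$.

\begin{lemma}\label{lemBthree}
Let $\Phi$ have type $B_3$. Assume that $\lambda$ has at least two non-zero coordinates, and that its coordinates do not all have the same absolute value. Then the order is linear on all faces of type $B_2$.
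\end{lemma}

\begin{proof}
Up to $W$, the vector $\lambda$ is $(a,b,c)$, $(a,b,0)$, $(a,a,b)$ or $(a,a,0)$, with $a,b,c$ distinct and positive. We use positions $i\in\{\pm1,\pm2,\pm3\}$, with $e_{-i}=-e_i$ and $x_{-i}=-x_i$. Throughout, $i,j,k$ have distinct absolute values.

{\em Long edges.} By Lemma~\ref{lemranktwo}(i) and \eqref{eqpar}, the sign $o(x,e_i-e_j)$ is unchanged if $x_k$ is negated. So it is a function $o(i,j;p,q)$ of $i$, $j$, $p=x_i$ and $q=x_j$, where $p\neq q$. It is antisymmetric in $(i,j)$ and in $(p,q)$, and is unchanged if all four arguments are negated.

Suppose that $(p,q,r)\in X$ has three distinct entries. Its permutations in positions $i,j,k$ form a free face of type $A_2$, on which the order is linear. Hence $o(-,-;p,q)\,o(-,-;p,r)$ is constant on the pairs taken from $\{i,j,k\}$. The triples $\{i,j,k\}$ are the facets of an octahedron, so this product is constant on all pairs of positions.

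In each of the four cases, all pairs $\{p,q\}$ which occur are connected by chains of such triples $\{p,q,r\}$. The triples are $\{\pm a,\pm b,\pm c\}$, $\{\pm a,\pm b,0\}$, $\{a,-a,\pm b\}$ and $\{a,-a,0\}$, respectively. Thus $o(i,j;p,q)=\varphi(i,j)\psi(p,q)$, for antisymmetric sign functions $\varphi$ and $\psi$. It follows that there is a constant $\epsilon=\pm1$ with
\[
\varphi(-i,-j)=\epsilon\,\varphi(i,j),\qquad\psi(-p,-q)=\epsilon\,\psi(p,q).
\]

{\em We have $\epsilon=-1$.} If the pair $\{a,-a\}$ occurs, this follows from antisymmetry. So let $\lambda$ be $(a,b,c)$ or $(a,b,0)$, and suppose that $\epsilon=1$. Consider any free face of type $B_2$ in positions $i,j$ with entries $\pm a,\pm b$. Write $x\mapsto-x$ for negation of these two coordinates. This map preserves colours, and preserves the order along long edges.

Let $v$ be the vertex of level $0$. Then $-v$ is smaller than its two neighbours along long edges. So it has level $2$, and they have level $3$. The other long $4$-cycle consists of the two vertices of level $1$, a vertex $u$ of level $2$, and the vertex $-u$ of level $4$. The two short $4$-cycles therefore have levels $0,1,2,1$ and $2,3,4,3$. Hence \eqref{eqpar} holds for the short roots of the face, and the least vertices $v$ and $u$ of the short cycles have the same colour.

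The sign $o(x,e_i)$ is also invariant under the reflections in $e_j\pm e_k$, by Lemma~\ref{lemranktwo}(i). For $x_i=p\in\{a,b\}$, it is therefore a function $\sigma(i,p)$ of $i$ and $p$ alone. The least vertices of the two short cycles above are
\[
(-\sigma(i,a)a,\,-\sigma(j,b)b)\qquad\text{and}\qquad(-\sigma(i,b)b,\,-\sigma(j,a)a).
\]
Put $\tau_i=\sigma(i,a)\sigma(i,b)$. These two vertices are related by an element of determinant $-\tau_i\tau_j$. So $\tau_1\tau_2=\tau_1\tau_3=\tau_2\tau_3=-1$, which is impossible.

{\em Conclusion.} As $\epsilon=-1$, on a free face with entries $\pm p,\pm q$ the function $\psi$ is determined by $\psi(p,q)$ and $\psi(p,-q)$. Any two such signs are of the form $\sgn(p'-q')$ and $\sgn(p'+q')$, and likewise for $\varphi(i,j)$ and $\varphi(i,-j)$. So Lemma~\ref{lemranktwo}(iii) applies to all free faces.

For a face with four vertices we check \eqref{eqpar}, which only needs to be done for the sides of the square. If $(x_i,x_j)=(p,0)$, the sides are long, and we use $\psi(-q,-p)=\psi(p,q)$. If $|x_i|=|x_j|$, we need $o(x,e_i)$ to be unchanged when $x_j$ is negated. It is unchanged when $x_j$ and $x_k$ are both negated, by Lemma~\ref{lemranktwo}(i). It is also unchanged when only $x_k$ is negated, since either $x_k=0$ or the face in positions $i,k$ is free.
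\end{proof}

\begin{corollary}\label{corranktwo}
Under the assumptions of Theorem~\ref{thmorders}, the order is linear on every face of rank two.
\end{corollary}

\begin{proof}
Only faces of type $B_2$ with more than one vertex remain. Thus $\Phi$ has type $B_n$ or $F_4$. In the usual coordinates, we may assume that the flat is spanned by $e_1,e_2$ and that the face contains a vertex $x$ with $(x_1,x_2)\ne(0,0)$. It suffices to place the face in a face of rank three to which Lemma~\ref{lemBthree} applies.

In type $B_n$, the two excluded cases are the orbits of $(a,0,\dots,0)$ and $(a,\dots,a)$. In all other cases some $(x_1,x_2,x_k)$ satisfies the hypothesis of the lemma.

In type $F_4$, we use $(x_1,x_2,x_3)$ if the face is free. Otherwise we may assume $x_2=0$, since $W$ is normalised by an isometry which exchanges long and short mirrors. If $x_3$ or $x_4$ is non-zero, we add that coordinate. If both vanish, we use the flat of type $C_3$ spanned by $e_1,e_2,e_3+e_4$. Its reflection group is that of $B_3$, with coordinate axes $e_1+e_2$, $e_1-e_2$, $e_3+e_4$. In these coordinates $x$ is proportional to $(1,1,0)$.
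\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thmorders}]
We may assume that the rank is at least three and that $J\ne S$. The stabiliser of a root $\alpha$ is generated by the reflections in roots orthogonal to $\alpha$. By Corollary~\ref{corranktwo} and \eqref{eqpar}, the sign $o(w\lambda,\alpha)$ thus depends only on $\alpha$ and $\beta=w^{-1}\alpha$. Denote it by $O(\alpha,\beta)$. This function is defined for all $\alpha\in\Phi$ and $\beta\in\Phi\setminus\Phi_J$ of equal length, and is odd in each variable.

Let $\Psi$ and $\Psi'\not\subset\Phi_J$ be irreducible flats of rank two with $\Psi=w\Psi'$. Linearity on the face $W_\Psi w\lambda$ gives vectors $\xi,\eta$ with
\begin{equation}\label{eqlocal}
O(\alpha,\beta)=\sgn\langle\alpha,\xi\rangle\,\sgn\langle\beta,\eta\rangle
\end{equation}
for all $\alpha\in\Psi$ and $\beta\in\Psi'\setminus\Phi_J$ of equal length. Moreover, $\eta$ is orthogonal to $\Psi'\cap\Phi_J$. Recall that all flats of type $B_2$ are conjugate, and so are all flats of type $A_2$ with a given root length.

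Let $\Sigma$ be the set of roots of a given length. If $\Sigma$ consists of the short roots of $B_n$, call two of its elements {\em linked} if they span a flat of type $B_2$. Otherwise $\Sigma$ is an irreducible simply laced root system, and we call two of its elements linked if they span a flat of type $A_2$.

Up to sign, both $\Sigma$ and $\Sigma\setminus\Phi_J$ are connected under linking. The only case which needs an argument is $\Sigma\setminus\Phi_J$ for irreducible $\Sigma$. Choose simple roots of $\Sigma$ for which $\lambda$ is dominant. Any $\beta$ with $\langle\beta,\lambda\rangle>0$ is then joined to the highest root by adding simple roots one at a time.

Let $\beta,\beta'\in\Sigma\setminus\Phi_J$ be linked. By \eqref{eqlocal}, the function $\alpha\mapsto O(\alpha,\beta)O(\alpha,\beta')$ takes equal values on linked roots, so it is constant on $\Sigma$. Hence
\[
O(\alpha,\beta)=\varphi(\alpha)\psi(\beta),
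\]
for odd sign functions $\varphi$ on $\Phi$ and $\psi$ on $\Phi\setminus\Phi_J$. We extend $\psi$ by zero to $\Phi$. We are still free to negate both functions on the short roots.

Call a function on a flat {\em realisable} if it has the form $\sgn\langle-,v\rangle$. By \eqref{eqlocal}, both $\varphi$ and $\psi$ are realisable on all flats of type $A_2$. Here we use that each such flat has a conjugate not contained in $\Phi_J$.

Now let $\Psi$ and $\Psi'\not\subset\Phi_J$ have type $B_2$. By \eqref{eqlocal}, the functions $\varphi|_\Psi$ and $\psi|_{\Psi'}$ arise from non-zero realisable functions on multiplying by a common sign $c_l$ on long roots and a common sign $c_s$ on short roots. For a non-zero realisable function $f$, the sums $\sum f(\alpha)\alpha$ over the long and over the short roots are non-zero vectors in one closed chamber, so their inner product is positive. Thus both restrictions are realisable if $c_l=c_s$, and neither is otherwise. This holds for every pair $(\Psi,\Psi')$. Using our freedom to make $c_l=c_s$ for one pair therefore makes $\varphi$ and $\psi$ realisable on all flats of type $B_2$.

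It follows that $\{\varphi>0\}$ and $\{\psi\ge0\}$ are closed subsets of $\Phi$. By \cite[Chapter~VI, \S1.7]{Bo}, the first is a positive system and the second is a parabolic subset. So $\varphi=\sgn\langle-,\xi\rangle$ and $\psi=\sgn\langle-,\eta\rangle$, where $\xi$ is regular and $\eta$ has stabiliser $W_J$. This is \eqref{eqlin}, with $\eta_{w\lambda}=w\eta$.
\end{proof}

\section{Two families of derived equivalences}\label{secconstr}

\subsection{Conjugate stabilisers}
The following argument is that of \cite[Section~6]{CM}, phrased with Rouquier complexes so that it covers all types.

\begin{proposition}\label{propconj}
If $W_J$ and $W_K$ are conjugate, then $A(W,J)$ and $A(W,K)$ are derived equivalent.
\end{proposition}

\begin{proof}
By \cite[Corollary~2.1.13 and Theorem~2.3.3]{GP}, we may assume that $K=wJw$, where $w$ is the longest element of $W_I$ for some $J\subset I\subset S$.

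For $s\in S$, let $\cR_s$ be the Rouquier complex of graded bimodules $\tS\to\Theta_s$, where $\Theta_s$ is a grading shift of $\tS\otimes_{\tS^s}\tS$ placed in degree $0$. By \cite{Ro2}, these complexes are invertible and satisfy the braid relations up to homotopy. The complex $\cR=\cR_w$ acts as an auto-equivalence of $K^b(\cS_\varnothing)$. For $M\in\cS_\varnothing$, the module $H^0(\cR M)$ is naturally the twist ${}^wM$. In particular, $H^0$ is fully faithful on $\cR(\cS_\varnothing)$.

For $s\in I$, the braid relations give $\cR\cR_s\cR^{-1}\cong\cR_{wsw}$. Up to a scalar, there is one non-zero morphism $\cR_s\to\tS[1]$ of degree zero, and its cone is $\Theta_s[1]$. Hence $\cR\Theta_s\cR^{-1}\cong\Theta_{wsw}$, and $\cR(\cS_\varnothing)$ is stable under all $\Theta_s$ with $s\in I$. It is therefore stable under $\Ind_K\Res_K$, which is a summand of a product of these.

Let $M$ be an additive generator of $\cS_\varnothing$ and $T=\Res_K\cR M$. Every object $N$ of $\cS_K$ is a summand of $\Res_K\Ind_KN$, so $T$ generates $K^b(\cS_K)$. By adjunction,
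\[
\Hom(T,T[i])\cong\Hom(\Ind_K\Res_K\cR M,\cR M[i]).
\]
This vanishes for $i\ne0$. For $i=0$, it shows that $H^0$ identifies $\End(T)$ with $\End_{\tC^K}({}^wM)=\End_{\tC^J}(M)$. As $\Res_JM$ is an additive generator of $\cS_J$, the tilting complex $T$ gives the desired equivalence.
\end{proof}

\subsection{Layered orders}\label{ssdih}
Here $W$ has type $B_2$ or $G_2$, with $|W|=2m$, and $X=W$. Fix a layered order. For $x\in X$, let $U_x$ consist of $x$ and all vertices of higher level. We define
\[
M_x:=Z|_{U_x},\qquad\wA(\le):=\End_Z\Big(\bigoplus_{x\in X}M_x\Big)^{\opp},\qquad A(\le):=\wA(\le)/\fm\wA(\le).
\]

\begin{theorem}\label{thmdih}
\hspace{1mm}
\begin{enumerate}[$($i$)$]
\item The algebra $\wA(\le)$ is a cover of $Z$, for the partial order by level. The simple module with label $x$ occurs once in the standard $A(\le)$-module with label $z$ if $z\in U_x$, and does not occur otherwise.
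\item All algebras $A(\le)$ are derived equivalent to $A(W,\varnothing)$.
\end{enumerate}
\end{theorem}

We begin by writing down bases. For $x,y$ of opposite colours, take a non-zero vector $b\in V$ fixed by $x^{-1}y$, and put $g_{\{x,y\}}(w)=wb-xb$. This element of $Z$ vanishes at $x$ and $y$. At any other vertex $w$, it is a non-zero scalar multiple of the label of the unique edge from $w$ to $\{x,y\}$.

Call $Y\subset X$ {\em balanced} if it has equally many vertices of each colour. Multiplying such elements gives $g_Y\in Z$, which vanishes on $Y$. Its value at $w\notin Y$ is, up to a scalar, the product of the labels of the edges from $w$ to $Y$.

For $z\in U_x$ we define $f^x_z\in M_x$, supported on $U_z$ and with leading term $\pi_z^{U_x}$ at $z$ up to a scalar. Put $f^x_x=1$. Unless $z$ is the greatest vertex, $U_x\setminus U_z$ is balanced and we take $f^x_z=g_{U_x\setminus U_z}$. If $z\ne x$ is the greatest vertex and $U_x\neq X$, we take $g_Y$, where $Y$ consists of $U_x\setminus\{z\}$ and one vertex outside $U_x$ with the colour of $z$. If $z$ is greatest and $U_x=X$, we take $\pi_z$ times the characteristic function of $z$.

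The $f^x_z$ form a triangular basis of $M_x$. Comparing leading terms shows:
\begin{equation}\label{eqideal}
f^x_z\cdot M_z\ \text{ is the submodule of $M_x$ of all elements supported on $U_z$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmdih}(i)]
A morphism $M_y\to M_x$ is the same as an element of $M_x$ supported on $U_y$. So $\Hom(M_y,M_x)$ has an $R$-basis consisting of the compositions
\[
c^z_{xy}:\ M_y\twoheadrightarrow M_z\xrightarrow{\ f^x_z\ }M_x,\qquad z\in U_x\cap U_y.
\]
For each $v$, the $c^z_{xy}$ with $z\ge v$ span the ideal of all morphisms whose image is supported on vertices $\ge v$. As $c^z_{xy}=c^z_{xz}c^z_{zy}$ and $c^z_{zz}$ is the identity of $M_z$, these ideals form a heredity chain. The left and right standard modules with label $z$ have bases $\{c^z_{zx}\}$ and $\{c^z_{xz}\}$, indexed by those $x$ with $z\in U_x$.

Let $x_1$ be the least vertex and $e$ the idempotent of $M_{x_1}=Z$. We have $c^z_{zx}c^x_{xx_1}=c^z_{zx_1}$. By comparing leading terms, $c^x_{x_1x}c^z_{xz}$ is a non-zero scalar multiple of $c^z_{x_1z}$, modulo terms with larger upper index. Each idempotent cuts out a subspace of dimension at most one in a standard module of the fibre. So neither left nor right standard modules of the fibre have a non-zero negligible submodule, which is condition (b).
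\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdih}(ii)]
List the vertices as $x_1<\dots<x_{2m}$. Exchanging $x_{2j}$ and $x_{2j+1}$, for one $j$, does not change the levels. Exchanging $x_{2j-1}$ and $x_{2j}$ for all $j$ at once gives another layered order $\le'$, which we call the {\em flip}.

A layered order is determined by the colour of $x_1$ and by its restrictions to the two colours. The flip changes the first datum and keeps the other two. Any two consecutive vertices of one colour share a level either for $\le$ or for $\le'$. So these moves connect all layered orders. One of them refines the reverse Bruhat order, and gives $A(W,\varnothing)$ by Theorem~\ref{thmcover}(ii). It remains to compare $A(\le)$ and $A(\le')$.

Put $Y_j=\{x_{2j-1},\dots,x_{2m}\}$ and $Q_j=Z|_{Y_j}$, so $Q_j=0$ for $j>m$. For $\le$, the modules $M_x$ are the $Q_j$ and $N_j$, with $1\le j\le m$. For $\le'$, they are the $Q_j$ and $N_j'$. Here
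\[
N_j=Z|_{\{x_{2j},\,x_{2j+2}\}\cup Y_{j+2}},\qquad N'_j=Z|_{\{x_{2j-1},\,x_{2j+1}\}\cup Y_{j+2}},
\]
where vertices with index above $2m$ are omitted. Fix $j$, and put $I=\{x_{2j-1},x_{2j+1}\}$ and $g=f^{x_{2j-1}}_{x_{2j}}$. Thus $g=g_I$ if $j<m$. By \eqref{eqideal} for both orders, the injective maps $g:N_j\to Q_j$ and $g:Q_{j+2}\to N'_j$ both have cokernel $Z|_I$. We obtain an exact sequence
\begin{equation}\label{eqmut}
0\to N_j\to Q_j\oplus Q_{j+2}\to N_j'\to0,
\end{equation}
with maps $n\mapsto(gn,n)$ and $(q,q')\mapsto q-gq'$, restriction of functions being understood.

We check that $\Hom(Q_i,-)$ keeps \eqref{eqmut} exact. This means that an element of $N'_j$ supported on $Y_i$ has a preimage supported on $Y_i$. For $i\le j$ there is nothing to prove. For $i\ge j+2$, the element lies in $gQ_{j+2}$. For $i=j+1$, lift it to $q\in Q_j$. Then $q(x_{2j-1})=0$, so $q(x_{2j})=c\,g(x_{2j})$ for some $c\in R$, and $(q-cg,-c)$ is a suitable preimage.

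We check that $\Hom(-,Q_i)$ keeps \eqref{eqmut} exact. View morphisms $N_j\to Q_i$ as elements of $Q_i$ supported on $U_{x_{2j}}$. For each $z\in U_{x_{2j}}\cap Y_i$, it suffices to find one which factors through the middle term and has leading term $\pi^{Y_i}_z$ at $z$. For $z\in Y_{j+2}$, the basis element $f^{x_{2i-1}}_z$ factors through $Q_{j+2}$. For $z=x_{2j}$ and $z=x_{2j+2}$ we take $g\,g_{Y_i\setminus Y_j}$ and $g\,g_{Y_i\setminus Y_{j+1}}$, respectively. Both factor through $Q_j$.

So the sum of the sequences \eqref{eqmut} is $\mathrm{add}(\bigoplus_i Q_i)$-split in the sense of \cite{HX}. By \cite[Theorem~1.1]{HX}, the $R$-algebra $\wA(\le')$ is the opposite endomorphism algebra of a tilting complex over $\wA(\le)$. Both algebras are $R$-free, so this complex reduces modulo $\fm$ to a tilting complex with opposite endomorphism algebra $A(\le')$.
\end{proof}

\section{The classification}\label{secclass}

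\subsection{Proofs of the main results}

\begin{proposition}\label{propexist}
Every admissible order is compatible with a cover whose fibre is Morita equivalent to one of the algebras \eqref{eqlist}.
\end{proposition}

\begin{proof}
We construct a cover whose partial order is generated by the relations $y<x$ between adjacent vertices. Assume first that $W$ is irreducible. If it is exceptional, Theorem~\ref{thmdih}(i) applies.

Suppose that the order is linear on $X$, with $\eta_{w\lambda}=w\eta$. Choose $u,v\in W$ such that $u^{-1}\xi$ and $v^{-1}\eta$ are dominant. Then $v^{-1}W_Jv=W_K$ for some $K\subset S$. The map $wW_J\mapsto u^{-1}wvW_K$ is an isomorphism of graphs which acts on labels by $u^{-1}$. On adjacent vertices, it takes our order to the reverse Bruhat order. So we can take $\wA(W,K)$, with its $R$-structure twisted by $u$.

By Theorem~\ref{thmorders}, two cases remain. In each, we identify the graph $X$ with the moment graph $X^+$ of a simply laced pair $(W^+,J^+)$, by a linear map $V^+\to V$ which takes labels to non-zero multiples of labels.

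\begin{enumerate}[$($a$)$]
\item The graph $X$ is complete. This covers $(B_n,B_{n-1})$ and the singular cases of $B_2$ and $G_2$. Take $W^+$ to be the symmetric group on $X$, and map the root $e_x-e_y$ to $x-y\in V$. Every total order is linear on $X^+$.
\item The type is $(B_n,A_{n-1})$ with $n\ge3$. Then $X=\{\pm1\}^n$. Let $X^+$ be the orbit of $(1,\dots,1)$ in type $D_{n+1}$, and forget the last coordinate. The only free faces of rank two in $X^+$ are the squares for two roots with disjoint supports. They are also faces of $X$. So the order is admissible on $X^+$, and hence linear there by Theorem~\ref{thmorders}.
\end{enumerate}

In both cases the previous paragraph gives a cover of the structure algebra $Z^+$ of $X^+$, with fibre $A(W^+,K^+)$. A triangular basis of $Z^+$, which exists by Lemma~\ref{lemdiv}(i), maps to a triangular basis of $Z$. So base change along $R^+\to R$ yields a cover of $Z$ with the same fibre.

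Since $J^+$ is a maximal proper subset, $K^+$ is either $J^+$ or its conjugate by the longest element. So the fibre is $A(W^+,J^+)$, whatever the order. For an order refining the reverse Bruhat order, Theorem~\ref{thmcover}(ii) identifies it with $A(W,J)$.

Finally, let $W$ be reducible, so that $X=\prod X_i$. By Lemma~\ref{lemranktwo}(i) and \eqref{eqpar}, the order along an edge in the direction of $X_i$ does not depend on the other coordinates. Take a cover as above for each factor, extend scalars to $R$ and form the tensor product. Products of triangular bases form a triangular basis of $Z$ for a lexicographic order, so the tensor product of the structure algebras is $Z$. Conditions (a) and (b) of Definition~\ref{defcover} pass to tensor products, with the product order. This gives the required cover.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA}, \ref{thmC} and \ref{thmD}]
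Theorem~\ref{thmD} is the combination of Theorem~\ref{thmcover}(ii), (iii) and Proposition~\ref{propexist}.

Let $B$ be basic and quasi-hereditary with a simple preserving duality, and derived equivalent to $A(W,J)$. By Theorem~\ref{thmcover}(i) it is the fibre of a cover. Refine its order to a total order. Theorem~\ref{thmD} then shows that $B$ is Morita equivalent to an algebra in \eqref{eqlist}.

Conversely, each factor in \eqref{eqlist} is quasi-hereditary and has a simple preserving duality, by Theorem~\ref{thmdih}(i) and Corollary~\ref{cordual}. It is derived equivalent to the corresponding factor of $A(W,J)$, by Proposition~\ref{propconj} and Theorem~\ref{thmdih}(ii). All three properties pass to tensor products. This proves Theorem~\ref{thmC}, and Theorem~\ref{thmA} is the case $k=0$.
\end{proof}

\subsection{Two consequences}

\begin{corollary}\label{corblocks}
Two algebras $A(W,J)$ and $A(W',J')$ are derived equivalent if and only if the Bruhat posets $W/W_K$ and $W'/W'_{J'}$ are isomorphic, for some $W_K$ conjugate to $W_J$.
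\end{corollary}

\begin{proof}
By \cite[Theorem~2.1.1]{Co}, a block has only one set of standard modules. Its decomposition matrix, and hence its Bruhat poset, is therefore a Morita invariant. By Theorem~\ref{thmdih}(i), the algebra \eqref{eqlist} has the decomposition matrix of $A(W,K)$. So Theorem~\ref{thmC} gives necessity. Conversely, blocks with isomorphic Bruhat posets are equivalent by \cite[Theorem~1]{Co}, and Proposition~\ref{propconj} applies.
\end{proof}

\begin{corollary}
Assume that $W$ has no exceptional factor. Let $B$ be a standard Koszul algebra with a simple preserving duality. Suppose that $B$ is gradable derived equivalent, in the sense of \cite[Definition~3.2]{CM}, to the principal block of the parabolic category $\cO$ attached to $J$. Then $B$-mod is the principal block of the parabolic category $\cO$ attached to a conjugate of $J$.
\end{corollary}

\begin{proof}
We may assume that $B$ is basic. Its Koszul dual $E(B)$ is quasi-hereditary by \cite{ADL}, and inherits a simple preserving duality. By \cite{BGS} and \cite[Proposition~3.4]{CM}, it is derived equivalent to $A(W,J)$. Hence $E(B)\cong A(W,K)$ by Theorem~\ref{thmA}. Now take Koszul duals again.
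\end{proof}

\subsection{An algebra which is not a block}
We finish with the proof of Theorem~\ref{thmB}. Its first two claims are contained in Theorems~\ref{thmC} and~\ref{thmdih}. For the last one, we extract an angle from $A(\le)$.

Up to conjugacy, the primitive idempotent $e$ is intrinsic, since it belongs to the only simple module in the socle of $A(\le)$. Hence so are the algebra $Z/\fm Z\cong\tC$ and its modules $M_x/\fm M_x$. Here the function $w\mapsto wb$, for $b\in V$, corresponds to $b\in\tC$.

Exactly two of these modules have dimension $2m-2$, namely those for the two vertices $x_2,x_3$ of level one. By \eqref{eqideal}, they are isomorphic to the ideals $b\tC$ and $b'\tC$, where $b$ and $b'$ span the mirrors of the reflections $x_1^{-1}x_3$ and $x_1^{-1}x_2$. An ideal of the self-injective algebra $\tC$ is the annihilator of its annihilator, so it is determined by its isomorphism class.

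Thus $A(\le)$ determines two lines in $\mathrm{rad}\,\tC/\mathrm{rad}^2\tC=V\otimes\mC$. It also determines the invariant form on this space up to a scalar, through the unique quadratic relation of $\tC$. The number
\[
\frac{\langle b,b'\rangle^2}{\langle b,b\rangle\langle b',b'\rangle}
\]
is therefore a Morita invariant. For $A(W,\varnothing)$ the two reflections are the simple ones, and the invariant is $\cos^2(\pi/m)\neq0$.

As $m$ is $4$ or $6$, there is a layered order in which $x_1$ is the identity and $x_2,x_3$ are commuting reflections. Its invariant is $0$, so $A(\le)$ is not Morita equivalent to $A(W,\varnothing)$. A block Morita equivalent to $A(\le)$ would have the Bruhat poset of $W$, and would thus be equivalent to $A(W,\varnothing)$ by \cite[Theorems~1 and~2.1.1]{Co}. So no such block exists.\qed

\end{document}
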